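\documentclass{amsart}
\input xy
\xyoption{all}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\X}{{\bf X}}
\newcommand{\Y}{{\bf Y}}
\newcommand{\E}{{\bf E}}
\title{A Short Proof of the Derksen--Owen Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Derksen and Owen discovered two exceptional directed graphs of finite mutation
type, $\X_6$ and $\X_7$, and showed that no other connected graph of finite
mutation type contains $\X_6$. We give a short proof of their theorem by hand.
It rests on one elementary lemma about cycles that consist of a directed path
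and an arrow from its first vertex to its last. After a single mutation, $\X_6$
is covered by four such cycles, and its extensions can be read off from them.
\end{abstract}

\maketitle

The cluster algebras of Fomin and Zelevinsky \cite{FZ1} are built by repeating
an operation called mutation. We only need its effect on graphs.

By a {\em graph} we mean a finite directed graph, possibly with multiple arrows,
that has no loops or $2$-cycles. Let $b(v,w)$ be the number of arrows $v\to w$
minus the number of arrows $w\to v$, and put $[a]_+=\max\{a,0\}$. The
{\em mutation} $\mu_p$ at a vertex $p$ adds an arrow $v\to w$ for each path
$v\to p\to w$, reverses the arrows at $p$, and cancels $2$-cycles. Thus it
changes the sign of $b(v,w)$ when $p\in\{v,w\}$, and otherwise
\begin{equation}\label{mut}
b'(v,w)=b(v,w)+[b(v,p)]_+[b(p,w)]_+-[-b(v,p)]_+[-b(p,w)]_+.
\end{equation}
Mutation is an involution, preserves connectedness, and commutes with reversing
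all arrows. The graphs reachable from $\Gamma$ by mutations, taken up to
isomorphism, form its {\em mutation class}. If this class is finite, then
$\Gamma$ is {\em mutation-finite}, or {\em of finite mutation type}.

\begin{convention}
All subgraphs are full, and ``contains'' refers to full subgraphs. We write
$\Gamma-v$ for $\Gamma$ with the vertex $v$ deleted. By (\ref{mut}), deleting $v$
commutes with mutation at any other vertex.
\end{convention}

\section{Known results on mutation-finite graphs}

\subsection{Graphs from surfaces}\label{blocks}
Fomin, Shapiro and Thurston \cite{FST} attach a graph to each triangulation of an
oriented bordered surface with marked points. These graphs are said to be
{\em of geometric type}. They are mutation-finite, and they form a family closed
under mutation. To describe them, consider the following {\em blocks}, in which
the vertices $p,q,r$ are called {\em open}:
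$$
\begin{array}{rlrl}
\mbox{I:} & p\to q, & \mbox{IIIa:} & a\to p\leftarrow c,\\
\mbox{II:} & p\to q\to r\to p, & \mbox{IIIb:} & a\leftarrow p\to c,\\
\mbox{IV:} & p\to q,\ \ q\to a\to p,\ \ q\to c\to p,\quad &
\mbox{V:} & p\to a_i\to c_j\to p\quad (i,j=1,2).
\end{array}
$$
All arrows in a block are single. By \cite[\S13]{FST}, every graph of geometric
type can be obtained from a disjoint union of blocks by identifying some disjoint
pairs of open vertices, the two vertices of a pair lying in different blocks, and
then cancelling $2$-cycles.

\subsection{Graphs from root systems}
Nine further finite mutation classes are listed in \cite[\S12]{FST}:
\begin{equation}\label{nine}
\E_6,\ \E_7,\ \E_8,\ \widehat\E_6,\ \widehat\E_7,\ \widehat\E_8,\
\E_6^{(1,1)},\ \E_7^{(1,1)},\ \E_8^{(1,1)}.
\end{equation}
All of them consist of connected graphs. The classes $\E_6,\E_7,\widehat\E_6$
are represented by trees, and graphs in the other six have at least $8$ vertices.

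\subsection{The graphs of Derksen and Owen}
Let $\X_7$ be the graph with arrows
$$
x\to y_i\rightrightarrows z_i\to x\qquad(i=1,2,3),
$$
and let $\X_6=\X_7-y_3$. The main results of \cite{DO} can be stated together as
follows.

\begin{theorem}[Derksen--Owen]\label{main}
\mbox{}
\begin{enumerate}
\item[(a)] Both $\X_6$ and $\X_7$ are mutation-finite.
\item[(b)] Neither is of geometric type or lies in one of the classes
{\rm(\ref{nine})}.
\item[(c)] Every connected mutation-finite graph containing $\X_6$ is isomorphic
to $\X_6$ or $\X_7$.
\end{enumerate}
\end{theorem}

\subsection{Earlier proofs}
Most of the work lies in (c). Derksen and Owen first determine the mutation-finite
graphs with $3$ vertices, and then exclude the unwanted extensions of $\X_6$ by
some twenty separate mutation sequences. Part (c) is also contained in the partly
computer-assisted classification of Felikson, Shapiro and Tumarkin \cite{FeST};
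see Seven \cite{Seven} for another treatment of the exceptional classes.

The closest earlier proof is that of Felikson and Tumarkin \cite[\S6]{FT}, who
regard the extra vertex as frozen. Using laminations they obtain an ``annulus
property'' that restricts how this vertex can meet a double arrow. They then
follow its arrows through a sequence of mutations that returns the graph to
itself, and impose the property again.

We keep their idea of restricting the arrows at one outside vertex, but apply it
to longer cycles. This removes the computation along a mutation sequence: all the
conditions that we need are visible at once in $\mu_x\X_6$. The restriction we use
(Lemma~\ref{bypass}) has several precursors. For a double arrow it is the annulus
property, and its equality is known modulo $2$ from \cite{Seven}. It is also an
instance of the description of mutation-finite coefficients in rank $2$ and in
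affine type \cite{FT,RS}. What we add is a direct proof of the lemma in a few
lines, and the deduction of (c) from it. The only outside results used to prove
Theorem~\ref{main} are the descriptions of the known families recalled above, and
these enter only in (b).

\section{Two exceptional mutation classes}

Put $\Y=\mu_x\X_7$. This mutation creates an arrow $z_j\to y_i$ for all $i,j$,
which for $i=j$ cancels half of a double arrow. So $\Y$ has the $15$ arrows
\begin{equation}\label{Y}
y_i\to x,\qquad x\to z_i,\qquad y_i\to z_i,\qquad z_j\to y_i\quad(j\neq i).
\end{equation}
$$
\X_7:\xymatrix@-.7pc{
& z_1\ar[rd] & & y_2\ar@<.5ex>[rd]\ar@<-.5ex>[rd] & \\
y_1\ar@<.5ex>[ru]\ar@<-.5ex>[ru] & & x\ar[ll]\ar[ru]\ar[rd] & & z_2\ar[ll]\\
& z_3\ar[ru] & & y_3\ar@<.5ex>[ll]\ar@<-.5ex>[ll] & }
\qquad
\Y:\xymatrix@-.7pc{
& y_1\ar[rr]\ar[rd] & & z_1\ar[rd]\ar@/^1pc/[lldd] & \\
z_3\ar[ru]\ar@/^1pc/[rrrr] & & x\ar[ru]\ar[rd]\ar[ll] & & y_2\ar[ll]\ar[ld]\\
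& y_3\ar[lu]\ar[ru] & & z_2\ar[ll]\ar@/^1pc/[lluu] & }
$$
The next proposition is the verification left to the reader in \cite{DO}.

\begin{proposition}\label{finite}
The mutation class of $\X_7$ is $\{\X_7,\Y\}$. Each graph in the class of $\X_6$
arises from $\X_7$ or $\Y$ by deleting a vertex. In particular,
Theorem~\ref{main}(a) holds.
\end{proposition}
\begin{proof}
Mutating $\X_7$ at $y_i$ or $z_i$ just exchanges the names of these two vertices,
and $\mu_x$ exchanges $\X_7$ and $\Y$. The list (\ref{Y}) is unchanged if we
permute the indices, or if we swap the letters $y,z$ and reverse all arrows. So
it remains to see that $\mu_{y_1}\Y\cong\Y$. This mutation reverses the four
arrows at $y_1$, and replaces $x\to z_j$ by $z_j\to z_1$ for $j=2,3$. The result
is (\ref{Y}) with
\begin{equation}\label{iso}
(z_1;\ x,z_3,z_2;\ y_1,y_2,y_3)\quad\mbox{in place of}\quad
(x;\ y_1,y_2,y_3;\ z_1,z_2,z_3).
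\end{equation}
The claim about $\X_6$ follows because deletion commutes with mutation.
\end{proof}

\begin{remark}
This also gives the five graphs listed in \cite{DO} for the class of $\X_6$. Up to
symmetry, the connected deletions are $\X_7-y_3$, $\X_7-z_3$, $\Y-y_3$, $\Y-z_3$
and $\Y-x$. The first four are linked by $\mu_{z_3}$ and $\mu_x$, and
$\mu_{y_1}(\Y-z_1)\cong\Y-x$ by (\ref{iso}). Their numbers of arrows are
$9,9,11,11,9$. Only the first has a source, only the second has a sink, and only
the third has a vertex with five neighbors and three outgoing arrows, so they are
pairwise non-isomorphic.
\end{remark}

\begin{proposition}\label{new}
Theorem~\ref{main}(b) holds.
\end{proposition}
\begin{proof}
Both $\X_7$ and $\Y$ have at least $12$ arrows, of which at most $6$ meet any one
vertex. By Proposition~\ref{finite}, the classes of $\X_6$ and $\X_7$ therefore
contain no tree. As their graphs have fewer than $8$ vertices, these classes are
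not among (\ref{nine}).

Suppose that $\X_6$ or $\X_7$ is glued from blocks as in \S\ref{blocks}, and let
$i\in\{1,2\}$. A vertex lies in at most two blocks. Hence the double arrow
$y_i\rightrightarrows z_i$ comes from two blocks in which both $y_i$ and $z_i$ are
open, and no other block contains $z_i$. These blocks have type I, II or IV, so
each consists of an arrow $y_i\to z_i$ and $0$, $1$ or $2$ paths
$z_i\to v\to y_i$, respectively. No arrow $z_i\to v$ gets cancelled, since all
arrows into $z_i$ start at $y_i$. But $z_i\to x$ is the only arrow leaving $z_i$,
so one of the two blocks is the triangle on $x,y_i,z_i$. The triangles for $i=1$
and $i=2$ are then the only blocks containing $x$, and neither supplies the arrow
$z_3\to x$. This is a contradiction.
\end{proof}

\section{Mutation-finite extensions of $\X_6$ and $\X_7$}

\begin{definition}
A {\em bypass} $(v_0,\dots,v_n)$, where $n\geq1$, is a subgraph that consists of
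a path $v_0\to v_1\to\cdots\to v_n$ and one more arrow $v_0\to v_n$. If $n=1$, we
allow any number $k\geq2$ of arrows $v_0\to v_1$. We call $v_0$ the {\em source}
and $v_n$ the {\em sink} of the bypass.
\end{definition}

\begin{lemma}\label{bypass}
Let $C=(v_0,\dots,v_n)$ be a bypass in a mutation-finite graph, let $u$ be a
vertex outside $C$, and put $f_i=b(u,v_i)$. Then
$$
f_0\geq0,\qquad f_n\leq0,\qquad f_0+f_1+\cdots+f_n=0.
$$
\end{lemma}
\begin{proof}
Let $k\geq2$ be the number of arrows of $C$ that leave $v_0$. No arrow of $C$
enters $v_0$, so mutation at $v_0$ turns $C$ into the bypass
$(v_1,\dots,v_n,v_0)$, with the same $k$. By (\ref{mut}), it replaces $f_0$ by
$-f_0$ and adds $[f_0]_+$ to $f_i$ once for each arrow $v_0\to v_i$. Repeat this
step indefinitely, each time mutating at the current source and renumbering. Only
finitely many pairs of a graph and a bypass can occur, and a step is undone by
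mutating at the new sink. So the process is periodic.

A step increases the sum $S=\sum f_i$ by $k[f_0]_+-2f_0\geq0$. By periodicity this
increase is always zero. Hence $S$ is constant, and at every step $f_0\geq0$ and
$kf_0=2f_0$. In terms of the unit vectors $e_0,\dots,e_n$, every step is therefore
$$
(f_0,\dots,f_n)\longmapsto(f_1,\dots,f_n,0)+f_0\,(e_0+e_{n-1}-e_n).
$$
The new last entry is $-f_0\leq0$, so $f_n\leq0$ by periodicity. Finally, every
step lowers $\sum if_i$ by $S$, so periodicity gives $S=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Let $\Gamma$ be connected and mutation-finite, and suppose that it properly
contains $\X_6$. Then $\Gamma'=\mu_x\Gamma$ is connected and mutation-finite, and
it properly contains $\Y-y_3$. We show that $\Gamma'=\Y$, which gives
$\Gamma=\X_7$.

By (\ref{Y}), the graph $\Y-y_3$ contains the four bypasses
$$
\xymatrix@-.5pc{x\ar[rd] & \\ y_1\ar[u]\ar[r] & z_1}\qquad
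\xymatrix@-.5pc{x\ar[rd] & \\ y_2\ar[u]\ar[r] & z_2}\qquad
\xymatrix@-.5pc{y_1\ar[r] & z_1\ar[d]\\ z_3\ar[u]\ar[r] & y_2}\qquad
\xymatrix@-.5pc{y_2\ar[r] & z_2\ar[d]\\ z_3\ar[u]\ar[r] & y_1}
$$
Let $u$ be any vertex of $\Gamma'$ outside $\Y-y_3$, and apply
Lemma~\ref{bypass} to them, writing $f(v)=b(u,v)$. Each of $y_1,y_2$ is the
source of a triangle and the sink of a square, so $f$ vanishes on both. The vertex
$z_3$ is the source of a square, so $m:=f(z_3)\geq0$. Since $f$ sums to zero on
each square and each triangle,
\begin{equation}\label{row}
f(y_1)=f(y_2)=0,\qquad f(z_1)=f(z_2)=-m,\qquad f(x)=f(z_3)=m.
\end{equation}

As $\Gamma'$ is connected, some $u$ has $m\geq1$. If $m\geq2$, then $(u,x)$ is a
bypass, and $b(y_1,u)+b(y_1,x)=1$ contradicts the lemma. So $m=1$, and
(\ref{row}) says that $u$ is attached exactly as $y_3$ is in $\Y$. Rename it
$y_3$. Then $\Gamma'$ contains $\Y$.

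Now let $u$ be any vertex outside $\Y$. It still satisfies (\ref{row}) with some
$m\geq0$. But $z_3$ is the sink of the bypass $(y_3,x,z_3)$, so $m=0$, and summing
over this bypass gives $f(y_3)=0$ as well. Thus no arrow joins $\Y$ to the rest of
$\Gamma'$, and $\Gamma'=\Y$.
\end{proof}

\begin{corollary}
A connected mutation-finite graph that contains $\X_7$ has exactly $7$ vertices.
No graph in the classes {\rm(\ref{nine})} contains $\X_6$ or $\X_7$.
\end{corollary}
\begin{proof}
Since $\X_7$ contains $\X_6$, the first claim follows from
Theorem~\ref{main}(c), and the second from (b) and (c).
\end{proof}

\section{Conclusion}

The graph $\Y$ settles both the finiteness and the maximality in
Theorem~\ref{main}. Its symmetries close up the mutation class, and its bypasses
leave no room for another vertex.

The derivation of (\ref{row}) never mutates at $u$, so it applies equally when $u$
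is frozen. In that setting every integer $m\geq0$ gives a finite class: the case
$m=1$ is Proposition~\ref{finite}, and mutation at other vertices commutes with
multiplying all the numbers $b(u,v)$ by $m$. Together with the last paragraph of
the proof of (c), this recovers the description in \cite[\S6]{FT} of the
mutation-finite coefficients for $\X_6$ and $\X_7$, without the use of cluster
modular groups. We have not treated the rest of the classification in
\cite{FeST}.

\begin{problem}
Is there a comparably short proof that every connected mutation-finite graph
containing $\E_6$ lies in one of the classes (\ref{nine})?
\end{problem}

\begin{thebibliography}{9}
\bibitem{DO} H.~Derksen, T.~Owen, {\it New graphs of finite mutation type},
Electron. J. Combin.~{\bf 15} (2008), R139; arXiv:0804.0787.
\bibitem{FeST} A.~Felikson, M.~Shapiro, P.~Tumarkin, {\it Skew-symmetric cluster
algebras of finite mutation type}, J. Eur. Math. Soc.~{\bf 14} (2012), 1135--1180.
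\bibitem{FT} A.~Felikson, P.~Tumarkin, {\it Cluster algebras of finite mutation
type with coefficients}, J. Comb. Algebra~{\bf 8} (2024), 375--418.
\bibitem{FST} S.~Fomin, M.~Shapiro, D.~Thurston, {\it Cluster algebras and
triangulated surfaces. Part I: Cluster complexes}, Acta Math.~{\bf 201} (2008),
83--146.
\bibitem{FZ1} S.~Fomin, A.~Zelevinsky, {\it Cluster algebras I: Foundations},
J. Amer. Math. Soc.~{\bf 15} (2002), 497--529.
\bibitem{RS} N.~Reading, S.~Stella, {\it Neighboring seeds in affine type:
Universal coefficients and finite mutation-type}, arXiv:2607.26130.
\bibitem{Seven} A.~I.~Seven, {\it Quivers of finite mutation type and
skew-symmetric matrices}, arXiv:0905.3613.
\end{thebibliography}
\end{document}
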